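\documentclass{aa}
\usepackage{natbib}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stellar stability constraints on the\\disformally coupled Galileon model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{}
{Cosmological fits once favoured a positive disformal coupling $\bar c_G$ of the Galileon to matter. GW170817 has since limited one combination of $\bar c_G$ and the quartic and quintic couplings at the $10^{-15}$ level. We seek stronger limits on each coupling, valid even if the three cancel in that combination.}
{We require the Galileon to be free of ghost and gradient instabilities around the Sun, a white dwarf and a neutron star. The analysis is analytic, treats the gravity of the neutron star relativistically, and does not assume a tracker solution.}
{With all parameters free, we find $\bar c_G<3\times10^{-19}$, $|\bar c_4|<10^{-21}$ and $|\bar c_5|<10^{-43}$. These limits are about 4, 6 and 28 orders of magnitude below those that GW170817 gives for one coupling at a time. For $\bar c_4=\bar c_5=0$ we find $-10^{-20}<\bar c_G<3\times10^{-22}$. The quintic term cannot compensate the ghost that the disformal coupling produces in matter.}
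{}
\maketitle

\section{Introduction}

A light scalar field is one of the simplest alternatives to a cosmological constant. The Galileon $\pi$ \citep{nicolis09,deffayet09} has derivative self-interactions that can accelerate the expansion of the Universe. The same interactions hide the field near massive bodies through the Vainshtein effect.

Brane constructions and massive gravity also suggest a disformal coupling $\partial_\mu\pi\,\partial_\nu\pi\,T^{\mu\nu}$. Cosmological fits use its Jordan-frame version \citep{appleby12}, which is the term $-c_GG^{\mu\nu}\partial_\mu\pi\,\partial_\nu\pi$ in units $M_P=H_0=1$. We study the same model. With $X=-(\partial\pi)^2/2$ and the conventions of \citet[hereafter K12]{kimura12}, it is the Horndeski theory
\begin{align}
K&=c_2X, & G_3&=-2c_3X,\notag\\
G_4&=\tfrac12-c_GX+c_4X^2, & G_5&=-3c_5X^2 .
\label{eq:model}
\end{align}
The measurable parameters are $\bar c_i=c_i\dot\pi_0^{\,i}$ and $\bar c_G=c_G\dot\pi_0^2$, where $\dot\pi_0$ is the present velocity of the field.

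\citet[hereafter N14]{neveu14} obtained the first constraint, $\bar c_G=0.147^{+0.077}_{-0.060}$, from distances and growth data. They imposed stability on the cosmological solution only. They suggested that the quintic term might cancel the disformal ghost inside massive objects, and left that question open. Later fits were made by \citet{neveu17} and by \citet{leloup19}, who found $\bar c_G=0.0100\pm0.0071$ and a poor overall agreement with the data.

GW170817 then showed that the speed $c_T$ of gravitational waves differs from unity by at most a few times $10^{-15}$ \citep{abbott17}. This limits $\bar c_4$, $\bar c_5$ and $\bar c_G$ at that level if they do not cancel \citep{baker17,creminelli17,ezquiaga17,sakstein17}, and it rejects every scenario in the chains of \citet{leloup19}. However, one time delay is one condition on three couplings. It leaves a thin layer of tuned models with couplings of order unity, which a Markov chain does not resolve.

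In this paper we exclude that layer and then go well below $10^{-15}$. Near a body of dynamical frequency $\omega=(GM/R^3)^{1/2}$, the cubic term gives the Galileon fluctuations a kinetic matrix of order $c_3\omega/H$. The quartic and disformal contributions grow as $(\omega/H)^2$ and the quintic one as $(\omega/H)^3$. We determine how large they can become before the solution loses stability.

Section~\ref{sec:data} lists the data and hypotheses. Section~\ref{sec:self} constrains the self-couplings and Sect.~\ref{sec:disf} the disformal coupling. Section~\ref{sec:disc} compares the results with earlier work, and Sect.~\ref{sec:concl} summarises them.

\section{Datasets and hypotheses}\label{sec:data}

\subsection{Gravitational-wave data}

The delay of GW170817 gives \citep{abbott17}
\begin{equation}
-3\times10^{-15}\le c_T-1\le7\times10^{-16}
\label{eq:gw}
\end{equation}
on average along the path. Like \citet{leloup19}, we evaluate it on the homogeneous background. By the mean value theorem, Eq.~(\ref{eq:gw}) holds at some epoch $t_*$ with redshift below 0.01.

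We work at that epoch, in units $8\pi G=H=1$, and rescale $\pi$ so that $\dot\pi=1$. From now on, $c_i$ and $c_G$ are the couplings in these units. Then (K12)
\begin{align}
\mathcal G_T&=1-\tfrac32c_4+3c_5+c_G,\notag\\
\mathcal G_T\,(c_T^2-1)&=2(c_4-c_G)+3c_5(\ddot\pi-1),
\label{eq:ct}
\end{align}
where $\mathcal G_T>0$ is the kinetic coefficient of tensor modes.

\subsection{Stellar data}

Table~\ref{tab:data} lists the three bodies that we use, all much older than the 140~Myr travel time of GW170817. Our limits weaken as $H$ increases, so we adopt the high value $H=2.5\times10^{-18}\,$s$^{-1}$, or $77$~km/s/Mpc.

\begin{table}[htb]
\caption{Stellar data.}
\label{tab:data}
\centering
\begin{tabular}{lccc}\hline\hline
Body & $M/M_\odot$ & Radius & $\omega/H$\\ \hline
Sun & 1 & $1.6\,R_\odot$ & $1.2\times10^{14}$\\
LHS 4033 & 1.31 & 2560 km & $1.3\times10^{18}$\\
PSR J0437$-$4715 & 1.38 & 12.3 km & $4.0\times10^{21}$\\ \hline
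\end{tabular}
\tablefoot{The solar entry is the closest approach of the Cassini signal \citep{bertotti03}. The white dwarf is from \citet{dahn04}. For the pulsar we take the lower $1\sigma$ mass and the upper $1\sigma$ radius of \citet{choudhury24}.}
\end{table}

\subsection{Hypotheses}

We assume the following at redshifts below 0.01.
\begin{itemize}
\item[H1.] The Universe is flat and contains matter and the Galileon, with $0.6\le\Omega_\pi\le0.8$. The deceleration parameter lies between $-1$ and $0$.
\item[H2.] The Sun is screened. Its field obeys the quasi-static weak-field equations of K12, and both metric potentials are Newtonian between $1.6\,R_\odot$ and about 400~au. The coefficients of these equations, $|\ddot\pi|$, and the ratio of $1/(8\pi\mathcal G_T)$ to the measured Newton constant are bounded by some $L\lesssim10^2$. Any cancellation between the coefficients is allowed.
\item[H3.] Stars are isolated, static and spherical. The field is regular, has the form $\pi=t+\psi(r)$ over times short compared with $1/H$, and joins the cosmological solution far away \citep{babichev13}.
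\item[H4.] Short-wavelength Galileon fluctuations have positive kinetic and gradient energies in the rest frame of each star.
\end{itemize}
H4 is the criterion that N14 applied to the cosmological solution.

\section{Galileon self-couplings}\label{sec:self}

\subsection{Exclusion of tuned couplings of order unity}\label{sec:sun}

Let $\Phi$ and $\Psi$ be the metric potentials of the Sun, and set
\begin{equation*}
x=\frac1r\frac{d\psi}{dr},\quad y=\frac1r\frac{d\Phi}{dr},\quad
\zeta=\frac1r\frac{d\Psi}{dr},\quad \epsilon=\frac{M}{8\pi\mathcal G_Tr^3}.
\end{equation*}
For the model (\ref{eq:model}), the coefficients of K12 satisfy $\gamma_1=2\beta_3=-3c_5/\mathcal G_T$ and $\beta_2=(c_G-3c_4+6c_5)/\mathcal G_T$. Their Eqs.~(29) and (30) become
\begin{align}
\gamma_1x\left(\zeta+\tfrac23x^2\right)&=\epsilon-\zeta-\alpha_2x-\beta_2x^2,
\label{eq:k1}\\
\gamma_1y\left(\zeta+2x^2\right)&=\alpha_0x-\alpha_1\zeta-\alpha_2y+2\beta_0x^2\notag\\
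&\quad-2(\beta_1\zeta+\beta_2y)x-2\gamma_0x^3 .
\label{eq:k2}
\end{align}
By their Eq.~(49), $2\beta_1=c_T^2-1$ and $2\gamma_0=-\beta_1-\beta_2$, up to terms of order $L\gamma_1$.

\paragraph{Quintic term.}
H2 gives $\zeta\simeq y\gg1$ and $\epsilon\lesssim Ly$. The brackets on the left of Eqs.~(\ref{eq:k1}) and (\ref{eq:k2}) are then comparable to $y+x^2$, because their terms have the same sign. Dividing by $y+x^2$ gives
\begin{equation*}
|\gamma_1x|\lesssim L,\qquad |\gamma_1|\,y\lesssim L(1+|x|).
\end{equation*}
Multiplying the second inequality by $|\gamma_1|\le L$ and using the first, we get $\gamma_1^2y\lesssim L^2$. At $1.6\,R_\odot$ this means $|\gamma_1|\lesssim10^{-14}L$.

\paragraph{Quartic term.}
We now move to 400~au, where $y\simeq10^{14}$ and hence $|\gamma_1|y\lesssim L$. Suppose that $|\beta_2|\sqrt y\gg L$. By Eq.~(\ref{eq:gw}), $\beta_1$ is negligible and $2\gamma_0\simeq-\beta_2$. Equation~(\ref{eq:k2}) reduces to
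\begin{equation*}
|\beta_2x(2y-x^2)|\lesssim L(y+x^2).
\end{equation*}
Thus $x/\sqrt y$ lies near one of the simple roots $0,\pm\sqrt2$. At leading order the Hessians of $\Phi$ and $\psi$ have eigenvalues $(-2y,y,y)$ and $(-x/2,x,x)$.

At the same order, Eqs.~(22), (23) and (25) of K12, which assume no symmetry, read $\Psi=\Phi$ and
\begin{align*}
&\nabla^2\Phi+\tfrac12\beta_2\left[(\nabla^2\psi)^2-\psi_{,ij}\psi_{,ij}\right]=0,\\
&\beta_2\left[\nabla^2\Phi\,\nabla^2\psi-\Phi_{,ij}\psi_{,ij}-3\det\psi_{,ij}\right]=0 .
\end{align*}
The last equation is written with the sign for which a healthy kinetic term would add a positive multiple of $\nabla^2\psi$. We linearise for a short wave and eliminate $\delta\Phi$. The gradient coefficients of radial and tangential waves are
\begin{align}
\mathcal K_r&=\beta_2(2y-3x^2)-4\beta_2^2x^2,\notag\\
\mathcal K_\theta&=-\tfrac12\beta_2(2y-3x^2)-\tfrac14\beta_2^2x^2 .
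\end{align}
Since $|2y-3x^2|\ge2y$ at each root, one of these is at most $-|\beta_2|y$. This violates H4, so $|\beta_2|\lesssim10^{-7}L$.

Together with Eqs.~(\ref{eq:gw}) and (\ref{eq:ct}), the two limits give $\mathcal G_T\simeq1$ and
\begin{equation}
|c_4|,\,|c_G|\lesssim10^{-7}L,\qquad |c_5|\lesssim10^{-14}L .
\label{eq:crude}
\end{equation}
Below we use only that these numbers are small. The value of $L$ does not enter the final limits.

\subsection{Size of the cubic coupling}\label{sec:cubic}

By Eq.~(\ref{eq:crude}), the recent expansion is that of the cubic Galileon. Put $\alpha=-c_3$ and $\Omega=\Omega_\pi$. The background equations \citep{appleby12} give $c_2=6\Omega-12\alpha$ and
\begin{align*}
\Omega\,\ddot\pi+\alpha\dot H&=3(\alpha-\Omega),\\
\dot H&=\alpha(\ddot\pi+3)-\tfrac32(1+\Omega).
\end{align*}
Their solution, on or off the tracker, is
\begin{equation}
\dot H=\frac32\,\frac{2\alpha^2-\Omega(1+\Omega)}{\Omega+\alpha^2},\quad
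\ddot\pi=-3+\frac32\,\frac{\alpha(3+\Omega)}{\Omega+\alpha^2}.
\label{eq:bg}
\end{equation}
H1 requires $-1<\dot H<0$, that is, $\Omega(1+3\Omega)/8<\alpha^2<\Omega(1+\Omega)/2$. Hence
\begin{equation}
0.45<|\alpha|<0.85 .
\label{eq:alpha}
\end{equation}

Equation~(\ref{eq:bg}) also gives $|\ddot\pi|<6.5$. The normalised couplings evolve as $c_i\propto\dot\pi^iH^{i-4}$ and $c_G\propto\dot\pi^2$. Between $t_*$ and today, $c_G$, $c_4$ and $c_5$ therefore change by factors of at most 1.14, 1.30 and 1.40.

\subsection{Galileon field of a relativistic star}\label{sec:eqs}

Define
\begin{equation*}
S=-2c_4,\quad b=-3c_5,\quad W=-\pi_\mu\pi^\mu,\quad \Pi_{\mu\nu}=\nabla_\mu\pi_\nu,
\end{equation*}
with $\pi_\mu=\nabla_\mu\pi$. Let $e_n$ be the elementary symmetric polynomials of $\Pi^\mu{}_\nu$. Let $\mathcal P^{\mu\nu}{}_{\rho\sigma}=\frac14\delta^{\mu\nu\kappa\lambda}_{\rho\sigma\gamma\xi}R^{\gamma\xi}{}_{\kappa\lambda}$, and let $\mathcal G$ be the Gauss--Bonnet invariant. The scalar equation of \citet{deffayet09} can be regrouped as $\mathcal E=0$, where
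\begin{align}
\mathcal E={}&\tfrac12c_2e_1+\left(c_G+\tfrac32SW\right)G^{\mu\nu}\Pi_{\mu\nu}\notag\\
&+\alpha\left(R^{\mu\nu}\pi_\mu\pi_\nu-2e_2\right)
-S\left(3e_3+\mathcal P^{\mu\nu}{}_{\rho\sigma}\pi_\mu\pi^\rho\Pi^\sigma_\nu\right)\notag\\
&-b\left(4e_4+W\mathcal P^{\mu\nu}{}_{\rho\sigma}\Pi^\rho_\mu\Pi^\sigma_\nu+\tfrac1{16}W^2\mathcal G\right).
\label{eq:E}
\end{align}
On a Friedmann background this reproduces the conservation law of the current $c_2\dot\pi-6c_3H\dot\pi^2+18c_4H^2\dot\pi^3-15c_5H^3\dot\pi^4-6c_GH^2\dot\pi$.

We treat $\pi$ as a test field on the metric of general relativity, and check this approximation at the end of Sect.~\ref{sec:ext}. The kinetic matrix of the fluctuations is $K^\mu_\nu=\partial\mathcal E/\partial\Pi^\nu_\mu$. H4 states that its diagonal entries are positive in the static frame.

Write $ds^2=-N^2dt^2+d\ell^2+r^2d\Omega_2^2$, and let a prime denote $d/d\ell$. We set
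\begin{align*}
&a=N'/N,\quad k=r'/r,\quad E=1/N,\\
&x=k\psi',\quad y=ak,\quad \zeta=(1-r'^2)/(2r^2).
\end{align*}
The last three quantities reduce to those of Sect.~\ref{sec:sun} in a weak field, and $W=E^2-\psi'^2$. The sectional curvatures of the $\theta\varphi$, $t\theta$, $\ell\theta$ and $t\ell$ planes are $2\zeta$, $-y$, $-r''/r$ and $-N''/N$. The matrix $\Pi$ has the angular eigenvalue $x$ twice. Its $(t,\ell)$ block has diagonal $(a\psi',\psi'')$ and orthonormal off-diagonal entry $\Pi_{t\ell}=-aE$. The trace and determinant of this block are
\begin{equation*}
T=a\psi'+\psi'',\qquad \Delta=a\psi'\psi''+a^2E^2 .
\end{equation*}

Substitution gives $\mathcal E=(Nr^2F/k)'/(Nr^2)$, where
\begin{align}
F={}&\left(\tfrac12c_2+c_Gp\right)x+\alpha(Wy-2x^2)\notag\\
&+Sx\left[W(3y-\zeta)-x^2\right]+bWy(W\zeta+2x^2)
\label{eq:F}
\end{align}
and $p$ is the pressure. Regularity at the centre forces $F=0$. With $\rho$ the energy density, we also have
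\begin{align}
K^t_t={}&\tfrac12c_2-\left(c_G+\tfrac32SW\right)\rho-2\alpha(\psi''+2x)\notag\\
&-S\left(3x^2+6x\psi''+2\zeta\psi'^2\right)\notag\\
&-4b\left[x^2\psi''+W(\zeta\psi''-xr''/r)\right].
\label{eq:Ktt}
\end{align}
Reversing the signs of $\alpha$, $b$ and $\psi$ together maps stable solutions to stable solutions. We therefore take $\alpha>0$. We also drop $c_2$, which is negligible deep inside the Vainshtein radius.

\subsection{Stability conditions outside the star}

In the Schwarzschild exterior, put
\begin{equation*}
\delta=\frac{GM}{r-2GM},\qquad Y=Wy .
\end{equation*}
Then $a=\delta k$, $\zeta=y=GM/r^3$ and $E^2=1+2\delta$. The field equation becomes
\begin{equation}
F=\alpha(Y-2x^2)+Sx(2Y-x^2)+bY(Y+2x^2)=0 .
\label{eq:curve}
\end{equation}
The solution thus moves along a fixed curve in the $(x,Y)$ plane, whatever the compactness of the star.

The definitions give
\begin{equation*}
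x'=k(T-x),\quad Y'=-k(3Y+2\Delta),\quad \Delta=\delta(xT+Y).
\end{equation*}
Subscripts on $F$ denote partial derivatives of Eq.~(\ref{eq:curve}). From Eq.~(\ref{eq:E}) we obtain
\begin{align}
K^t_t&=F_x-2F_Y\psi''-2S(xT+Y),\notag\\
K^\ell_\ell&=F_x-2\delta xF_Y,\qquad |K^t_\ell|=2aE|F_Y|,\notag\\
K^\theta_\theta&=-2\alpha(T+x)-S(3\Delta+3xT+Y)\notag\\
&\quad-b(4x\Delta+4xY-2YT)\notag\\
&=F_x+(F_x)'/(2k)-S\Delta .
\label{eq:K}
\end{align}
Differentiating Eq.~(\ref{eq:curve}) gives $F_x(T-x)=F_Y(3Y+2\Delta)$. With $\eta=1+\frac23\delta(1+x^2/Y)$, it follows that
\begin{align}
K^\ell_\ell\,(T-x)&=3\eta YF_Y,\qquad K^\ell_\ell\,(3Y+2\Delta)=3\eta YF_x,\notag\\
K^\ell_\ell\,\Delta&=\delta\left[(x^2+Y)F_x+3xYF_Y\right].
\label{eq:der}
\end{align}

We now introduce the variables
\begin{equation}
u=\sqrt Y,\quad m=-\frac xu,\quad \sigma=\frac{Su}{\alpha},\quad \tau=\frac{bu^2}{\alpha}.
\end{equation}
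Here $\sigma$ and $\tau$ measure the quartic and quintic terms against the cubic one. The ratio $\tau/\sigma^2$ does not depend on radius. With $w=1+2m^2$, Eq.~(\ref{eq:curve}) reads
\begin{equation}
w\tau=2m^2-1+\sigma m(2-m^2).
\label{eq:tau}
\end{equation}
On this curve,
\begin{align*}
A&\equiv\frac{F_x}{\alpha u}=\frac{8m}{w}+\sigma\kappa, & \kappa&=\frac5w-3-m^2,\\
B&\equiv\frac{F_Y}{\alpha}=\frac{mA+C}{2}, & C&=\sigma m(2-m^2)+4m^2-2 .
\end{align*}
Equation~(\ref{eq:tau}) implies $u\,dm/du=C/A$. The logarithmic slope $n=d\ln A/d\ln u$ is therefore
\begin{equation}
n=\frac{\sigma\kappa}{A}+\frac{A_mC}{A^2},\quad
A_m=\frac{8-16m^2-20\sigma m}{w^2}-2\sigma m .
\label{eq:n}
\end{equation}

Let $\Xi=(1+m^2)A-3mB$. Let $D=K^t_tK^\ell_\ell+|K^t_\ell|^2$ be the determinant of the $(t,\ell)$ block of $K$. Inserting Eq.~(\ref{eq:der}) into Eq.~(\ref{eq:K}) yields
\begin{align}
\frac{K^\ell_\ell}{\alpha u}&=A+2\delta mB,\label{eq:S1}\\
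\frac{D}{\alpha^2u^2}&=A^2+2mAB-6B^2-2\sigma\Xi,\label{eq:S2}\\
\frac{K^\ell_\ell K^\theta_\theta}{\alpha^2u^2}&=\frac\eta4A^2(1-3n)-\frac\delta3\,\Xi\,(2A+3\sigma).\label{eq:S3}
\end{align}
H4 requires all three to be positive. These expressions are exact in $GM/r$.

For the cubic term alone, $m=1/\sqrt2$, $A=2\sqrt2$, $B=1$ and $\Xi=3/\sqrt2$. The right-hand sides of Eqs.~(\ref{eq:S2}) and (\ref{eq:S3}) are then $6$ and $2(1-\delta)$. The cubic Galileon therefore satisfies the three conditions at all $r>3GM$.

\subsection{New constraints}\label{sec:ext}

We show that a stable solution satisfies
\begin{equation}
0<m<1,\qquad \Xi>0,\qquad -4<\sigma<6
\label{eq:region}
\end{equation}
all the way down to the stellar surface.

At $u\simeq10^3$, Eq.~(\ref{eq:crude}) makes $\sigma$ and $\tau$ small. The solution that joins the cosmological one is close to the cubic solution there, so Eq.~(\ref{eq:region}) holds. Suppose that, moving inwards, it first reaches the boundary of this region at some radius. Up to that radius $A>0$, because $A$ is a positive combination of $\Xi$ and $A+2\delta mB$. There are five cases.

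\paragraph{Case $m=0$.}
Here $A=\Xi=2\sigma$ and $B=-1$. Equation~(\ref{eq:S2}) equals $-6$, which violates H4.

\paragraph{Case $\Xi=0$, with $0<m\le1$.}
Here $B=A(1+m^2)/(3m)$. Equation~(\ref{eq:S2}) equals $A^2(m^2-2)/(3m^2)$. This is strictly negative, since $A=B=0$ would require $2-3m^2+8m^4+4m^6=0$, which has no real root.

\paragraph{Case $m=1$.}
Here $A=(8-7\sigma)/3$ and $\Xi=-(5+8\sigma)/3$, so $-4\le\sigma\le-5/8$. Equation~(\ref{eq:n}) gives
\begin{equation*}
A^2(1-3n)=\tfrac49\left(28+77\sigma+4\sigma^2\right),
\end{equation*}
which is negative on this interval. Also $2A+3\sigma=(16-5\sigma)/3>0$. Equation~(\ref{eq:S3}) is therefore negative.

\paragraph{Case $\sigma=-4$.}
Equation~(\ref{eq:tau}) gives
\begin{equation*}
w(\tau+3.2)=4m^3+(8.4m^2-8m+2.2)>0,
\end{equation*}
because the quadratic has no real root. The solution passed through $\sigma=-1$ further out, where $\tau$ was 16 times smaller, so $\tau>-1/5$ there. By Eq.~(\ref{eq:tau}), this means $5m^3+12m^2-10m-4>0$. This polynomial is convex for $m>0$ and negative at $0$ and at $0.88$. Hence $0.88<m<1$ at that radius.

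On this interval, with $\sigma=-1$, we have $C>0$, $A_m>0$, $\sigma\kappa>1.81$ and $0<8m/w<2.83$. Thus $n>1.81/4.64>1/3$ and $2A+3\sigma>0$. Equation~(\ref{eq:S3}) is negative there.

\paragraph{Case $\sigma=6$.}
For $0<m<1$ we have $0<m(2-m^2)/w<0.6$, so Eq.~(\ref{eq:tau}) gives $-1<\tau<4$. The solution passed through $\sigma=2$ further out, with $-1/9<\tau<4/9$.

At $\sigma=2$ the function $wA=4+8m-14m^2-4m^4$ is concave. The condition $A>0$ therefore defines one interval of $m$, which contains $[0,0.36]$. On it $\tau$ increases with $m$, since $\partial\tau/\partial m=A/w$. Equation~(\ref{eq:tau}) gives $\tau=-0.126$ at $m=0.2$ and $\tau=0.481$ at $m=0.36$. Hence $0.2<m<0.36$.

On this interval $C<0$, $A_m<0$, $\sigma\kappa>1.68$ and $8m/w<2.29$. Thus $n>1.68/3.97>1/3$, and Eq.~(\ref{eq:S3}) is again negative.

\medskip
Every case contradicts H4, which establishes Eq.~(\ref{eq:region}). Equation~(\ref{eq:tau}) then gives $|\tau|<4$. With $u_R$ the surface value of $u$, the result is
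\begin{equation}
-\frac{3|c_3|}{u_R}<c_4<\frac{2|c_3|}{u_R},\qquad |c_5|<\frac{4|c_3|}{3u_R^2}.
\label{eq:c45}
\end{equation}
The definition of $Y$ gives $u^2(1+\delta m^2)=y(1+2\delta)$. The neutron star has $\delta=0.25$, so $u_R>4.3\times10^{21}$. With Eq.~(\ref{eq:alpha}),
\begin{equation}
|c_4|<6.0\times10^{-22},\qquad |c_5|<6.2\times10^{-44}.
\label{eq:c45num}
\end{equation}

It remains to check the test-field approximation, which was used only in the region (\ref{eq:region}). There $\Pi$ and $K$ are of order $u$, and the curvature is of order $u^2$. The Galileon terms in Einstein's equations are of order $u+|c_G|u^2$. Mixing with the metric adds to $K$ a term of order $(1+|c_G|u)^2$. The $c_2$ term and the slow cosmological drift add terms of order unity. The relative errors are thus of order $1/u$, $c_G$ and $c_G^2u$.

All three are negligible, because Eq.~(\ref{eq:ct}) gives $|c_G|\lesssim3/u+3\times10^{-15}$ in this region. Each case above fails by a finite margin on a compact set, so errors of this size cannot change the conclusion.

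\section{Galileon model disformally coupled to matter}\label{sec:disf}

\subsection{Full model}\label{sec:wd}

The couplings are the same in every star. A white dwarf has a central density $\rho_c$ between 5.99 and 54.2 times its mean density $\bar\rho$ \citep{chandra39}. Inside LHS~4033 we therefore have $\sqrt y<10^{19}$, and Eq.~(\ref{eq:c45}) gives $|\sigma|<0.015$ and $|\tau|<3\times10^{-5}$. The neutron star has thus removed any possibility of compensation in the white dwarf: the quartic and quintic terms are corrections of a few per cent at most.

To that accuracy $W=1$, and Eq.~(\ref{eq:F}) reads
\begin{equation*}
\alpha(y-2x^2)+c_Gp\,x=0 .
\end{equation*}
We have $x<0$ at the surface. Since $y>0$, $x$ cannot vanish inside the star. For $c_G\ge0$ the equation then gives $2x^2\le y$ everywhere.

At the centre, $\psi''=x$ and $y=\rho_c/6$. Equation~(\ref{eq:Ktt}) becomes
\begin{equation*}
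K^t_t=-c_G\rho_c+6\alpha|x|\le-c_G\rho_c+\alpha\sqrt{3\rho_c}\,.
\end{equation*}
The no-ghost condition that N14 left open is therefore, in ordinary units,
\begin{equation}
c_G<|c_3|\left(\frac{3H^2}{8\pi G\rho_c}\right)^{1/2}.
\label{eq:ghost}
\end{equation}
With $8\pi G\bar\rho=6\omega^2$ and $\rho_c\ge5.99\bar\rho$, this gives $c_G<2\times10^{-19}$.

For the other sign, Eq.~(\ref{eq:c45num}) reduces Eq.~(\ref{eq:ct}) to $c_T-1=-c_G$, up to $10^{-21}$. The limit $c_G\ge-7\times10^{-16}$ from GW170817 now holds with no assumption about cancellations.

\subsection{Cubic model}

When $c_4=c_5=0$, the interior of the neutron star constrains both signs. Equation~(\ref{eq:E}) gives
\begin{equation*}
K^t_t=-c_G\rho-2\alpha\frac{(r^2\psi')'}{r^2},\quad
K^\theta_\theta=c_Gp-2\alpha\frac{(Nr\psi')'}{Nr}.
\end{equation*}
At the surface, Eq.~(\ref{eq:curve}) gives $\psi'=-Ev$ with $v=[\delta/(2+\delta)]^{1/2}$. We integrate $r^2K^t_t>0$ and $NrK^\theta_\theta>0$ over the star and find
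\begin{equation}
-\frac{2\alpha Rv}{\int Npr\,d\ell}<c_G<\frac{2\alpha R^2E(R)\,v}{\int\rho r^2d\ell}.
\label{eq:int}
\end{equation}
This holds for any equation of state and to all orders in compactness.

Let $\mu(r)=\frac12\int_0^r\rho r^2dr$, so that $\mu(R)=GM$, and note that $d\ell\ge dr$. The denominator on the right is at least $2GM$. For the one on the left, hydrostatic equilibrium gives $d(Np)=-\rho\,dN$ and $dN/dr\ge N\mu/r^2$. With $N_c$ the central lapse,
\begin{equation*}
\int Npr\,d\ell\ge\frac12\int\rho r^2dN\ge N_c\int\frac{\mu\,d\mu}{r^2}\ge\frac{N_c\,\mathcal C^2}{2},
\end{equation*}
where $\mathcal C=GM/R$. Equation~(\ref{eq:int}) becomes
\begin{equation}
-\frac{4v}{N_c\,\mathcal C^{3/2}}<\frac{c_G}{|c_3|}\,\frac{\omega}{H}<\frac{1+2\delta}{\sqrt{2+\delta}} .
\label{eq:two}
\end{equation}
The pulsar has $\mathcal C=0.166$. We take $N_c>1/2$, as holds for realistic stars of this mass and radius. Then $-8.5\times10^{-21}<c_G<2.2\times10^{-22}$.

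The test-field approximation holds over the whole range left by Eq.~(\ref{eq:gw}). For $c_G>0$, Eq.~(\ref{eq:F}) gives $2x^2\le Wy$. For $c_G<0$, it gives $|\psi'|\lesssim1+|c_G|pr/\alpha$. The relative backreaction, of order $|c_G|\psi'^2$, then stays at or below the per cent level.

\subsection{Results}

Table~\ref{tab:res} gives the limits on the present-day parameters. They include the evolution factors of Sect.~\ref{sec:cubic} and are rounded outwards. They are consistency conditions rather than confidence intervals.

The best fit of N14 exceeds our upper limit on $\bar c_G$ by more than 17 orders of magnitude. The limits also imply $c_T-1>-3\times10^{-19}$ in the full model.

\begin{table*}[htb]
\caption{Constraints on the disformally coupled Galileon model.}
\label{tab:res}
\centering
\begin{tabular}{lccc}\hline\hline
Analysis & $\bar c_G$ & $|\bar c_4|$ & $|\bar c_5|$\\ \hline
N14 & $0.147^{+0.077}_{-0.060}$ & $0.614^{+0.076}_{-0.087}$ & --\\
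\citet{leloup19}, cosmological fit & $0.0100\pm0.0071$ & $0.65\pm0.25$ & $0.29\pm0.13$\\
GW170817, one coupling at a time & $(-7\times10^{-16},\ 3\times10^{-15})$ & $\lesssim3\times10^{-15}$ & $\lesssim3\times10^{-15}$\\ \hline
This work, all couplings free & $(-8\times10^{-16},\ 3\times10^{-19})$ & $<10^{-21}$ & $<10^{-43}$\\
This work, $\bar c_4=\bar c_5=0$ & $(-10^{-20},\ 3\times10^{-22})$ & -- & --\\ \hline
\end{tabular}
\end{table*}

\section{Discussion}\label{sec:disc}

\subsection{Earlier work on stability}

Several ingredients of our argument are known. K12 showed that a quintic term spoils the inverse-square law at small radii, and the first half of Sect.~\ref{sec:sun} makes their argument quantitative. \citet{barreira13} found that quasi-static quintic solutions cease to exist at high density. \citet{berezhiani13} identified the disformal ghost inside matter, and \citet{koyama13} found gradient instabilities of static screened solutions. Tangential instabilities also occur in stars with a derivative coupling \citep{kase21}, and radial and tangential squared sound speeds of opposite signs occur around stealth black holes \citep{takahashi21}. Relativistic stars with a time-dependent cubic Galileon were constructed by \citet{ogawa20}.

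Those works show that particular operators are dangerous. Our addition is a set of thresholds that hold when all the operators compete on a time-dependent background. To our knowledge, Eqs.~(\ref{eq:S2}), (\ref{eq:S3}), (\ref{eq:c45}), (\ref{eq:ghost}) and (\ref{eq:two}) are new.

\subsection{Comparison with other constraints}

The absence of gravitational Cherenkov radiation gives $1-c_T<2\times10^{-15}$, or $2\times10^{-19}$ for extragalactic cosmic rays \citep{moore01}. Like GW170817, it constrains one combination of the couplings. Collider searches give a disformal scale above 1.2~TeV \citep[see][]{lawrence20}, which formally corresponds to $|\bar c_G|\lesssim10^{-59}$. Stellar cooling also gives numerically stronger limits than ours \citep{brax14}.

These limits involve quanta with energies at least fifteen orders of magnitude above the Galileon scale $(M_PH_0^2)^{1/3}\sim10^{-13}$~eV. The last two also treat $\pi$ as a free canonical field. They do not apply to the model (\ref{eq:model}) without assumptions about its high-energy completion. Our stability conditions use only its classical field equations on stellar scales. The corresponding length, about 1000~km in empty space, is reduced by a factor of order $\sqrt u$ in a screened region \citep{nicolis04}, and so lies far below the stellar radii.

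The model that survives our test is cosmologically equivalent to the cubic Galileon at late times. That model conflicts with integrated Sachs--Wolfe data \citep{renk17} and can be destabilised by gravitational waves \citep{creminelli20}. The former problem is avoided if the Galileon is a small part of dark energy \citep{lawrence20}. Equations~(\ref{eq:c45}), (\ref{eq:ghost}) and (\ref{eq:two}) remain valid in that case, provided that the test-field approximation holds and the cubic term dominates at some distance from the star. The limits then shrink in proportion to $|c_3|$.

\subsection{Limitations}

With $c_4$ and $c_5$ free, we improve only the upper limit on $\bar c_G$, which is the side favoured by the cosmological fits. The lower limit stays at the level of GW170817, although it no longer assumes the absence of cancellations.

We have neglected stellar rotation and have not followed the instabilities beyond linear order. A model outside our limits has no stable stationary screened solution of the kind described by H2 and H3. We do not determine the state into which it would evolve.

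\section{Conclusion}\label{sec:concl}

We have extended the stability requirements of Galileon cosmology to the fields of stars. The Solar System excludes the tuned models that GW170817 leaves open. The exterior of a neutron star then gives $|\bar c_4|<10^{-21}$ and $|\bar c_5|<10^{-43}$. These terms are too weak to offset the disformal ghost in a white dwarf, which gives $\bar c_G<3\times10^{-19}$ for arbitrary initial conditions. Without them, $-10^{-20}<\bar c_G<3\times10^{-22}$. The preference for a disformal coupling reported by N14 therefore cannot come from a Galileon that is stably screened around stars.

\end{document}
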